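\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sw}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathsf m}
\newcommand{\Uloc}{\mathsf U}
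\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title[Topological Fukaya categories of closed manifolds]{Topological Fukaya categories of closed surfaces and compact polydisc quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct topological Fukaya categories, with coefficients in a local system of categories, for closed hyperbolic surfaces and for all compact manifolds covered by a product of hyperbolic planes as quotients by a lattice in $\PSL_2(\RR)^n$. Such a manifold has no spine, and we use the circle at infinity in its place. We prove that the resulting dualizable categories are smooth and proper, and that every finitary localizing invariant, whether or not it is $\mathbb A^1$-homotopy invariant, evaluates on them to the homology of the manifold. For a surface with constant coefficients we obtain a smooth and proper $\ZZ/2$-graded dg category generated by closed geodesics.
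\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kontsevich \cite{Ko} suggested that the Fukaya category of a Stein manifold can be glued from elementary pieces along a Lagrangian spine. For a compact oriented surface $S$ with a nonempty set $D$ of marked points, the construction of \cite{DK} does this and yields the topological Fukaya category $F(S,D)$. Dyckerhoff \cite{Dy} showed that the gluing is visible in the invariants of this category: if $S\setminus D$ is framed and $H$ is a localizing $\mathbb A^1$-homotopy invariant, then $H(F(S,D))$ is the homology of the pair $(S,D)$ with coefficients in $H(k)[-1]$. This answer makes sense for $D=\emptyset$. The construction does not, because a closed symplectic manifold has no spine. Its Fukaya category is usually reached by deforming that of an open part, and a deformation gives no formula for an invariant such as algebraic $K$-theory.

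We treat the following closed manifolds. Let $\Hy$ be the hyperbolic plane, let $\Gamma\subset\PSL_2(\RR)^n$ be a torsion-free cocompact lattice, and put $M=\Gamma\backslash\Hy^n$. For $n=1$ these are the closed surfaces of genus at least two. For $n\ge2$ they include products of surfaces and compact quaternionic Shimura varieties. The building block of \cite{DK}, which is the Fukaya category of a disk with marked boundary points, makes sense for any subset of the circle $\partial\Hy$. We mark \emph{every} point and pass to the subcategory $\T$ of objects which depend continuously on the marked points. A \emph{coefficient system} with fiber $A$ is, roughly, a local system of categories on $M$ twisted by the tangent bundle; for $\ZZ/2$-graded categories the twist disappears. It determines an action of $\Gamma$ on $\T^{\otimes n}\otimes A$, and we define the \emph{topological Fukaya category}
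\[
\F(M;A)=(\T^{\otimes n}\otimes A)_\Gamma
\]
as the category of coinvariants. It is a dualizable presentable $\infty$-category, so localizing invariants can be evaluated on it by the work of Efimov \cite{Ef2}. Our main result is the following.

\begin{introthm}\label{thm:A}
Suppose that the fiber $A$ of the coefficient system is smooth and proper.
\begin{enumerate}
\item The category $\F(M;A)$ is smooth and proper.
\item For every localizing invariant $H$ which preserves filtered colimits, there is an equivalence
\[
H(\F(M;A))\simeq\colim_M E.
\]
The right-hand side is the homology of $M$ with coefficients in a local system $E$ whose fiber is $H(A)[-n]$ and whose monodromy is induced by that of the coefficient system.
\end{enumerate}
\end{introthm}

No homotopy invariance is assumed, so the theorem applies to algebraic $K$-theory and to Hochschild homology. For the latter, the corresponding formula fails already for a punctured disk \cite[\S4.2]{Dy}. In the basic case we recover a small dg category with the expected objects.

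\begin{introthm}\label{thm:B}
Let $\Sigma$ be a closed hyperbolic surface and let $k$ be a commutative ring. With constant coefficients, $\F(\Sigma)$ is the category of modules over a smooth and proper $\ZZ/2$-graded dg category $F(\Sigma)$ over $k$. This dg category is split-generated by objects attached to the primitive closed geodesics. For two distinct geodesics, the rank of the morphism complex is their intersection number.
\end{introthm}

\begin{introcor}\label{cor:C}
If $k$ is a field, then
\begin{align*}
\HH_0(F(\Sigma))&\cong H_1(\Sigma;k),\\
\HH_1(F(\Sigma))&\cong H_0(\Sigma;k)\oplus H_2(\Sigma;k).
\end{align*}
The same formulas hold for periodic cyclic homology with $k((t))$ in place of $k$.
\end{introcor}

For the Floer-theoretic category of a closed surface, the Grothendieck group was computed by Abouzaid \cite{Ab}, and mirror descriptions are given in \cite{Se,Ef1,PS}. Over the Novikov ring, there is Tamarkin's microlocal category \cite{Ta}, and there are models for tori with coefficients in \cite{Ka} and \cite[\S3.5]{HKKP}. We know of no earlier construction for closed hyperbolic surfaces with arbitrary coefficients, and of no earlier local-to-global formula for all localizing invariants of the Fukaya category of a closed manifold. Two things are not proved here. As in \cite{Dy}, we make no comparison with Floer theory. We also do not know whether $\F(M;A)$ is compactly generated in general.

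The proof runs as follows. The category $\T$ is not smooth, and smoothness only appears after dividing by $\Gamma$. The main idea is to resolve the identity functor of $\T$ by the half-turns about the points of $\Hy$. This resolution exists because intersections of half-planes are convex, and it becomes finite modulo $\Gamma$ because $M$ is compact. Properness comes from the discreteness of $\Gamma$: an element far from the identity shrinks most geodesics to almost nothing. For part (2), the Farrell--Jones theorem for $\mathrm{CAT}(0)$-groups \cite{BKW} reduces the case of $K$-theory to cyclic subgroups, where localization sequences show that no Nil terms occur. Smoothness and properness then carry the result from $K$-theory to all invariants.

Categories of arcs with real endpoints appear in the work of Igusa and Todorov \cite{IT}. The passage to continuous objects is familiar from almost mathematics and from persistence theory \cite{CCS}. Our references for $\infty$-categories are \cite{HTT,HA}.

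\section{Dualizable categories}

\subsection{Smooth and proper categories}

Fix an $\mathbb E_\infty$-ring $\kk$. The main examples are a commutative ring $k$ and the ring $k[u^{\pm1}]$ with $|u|=2$, which governs the $\ZZ/2$-graded case. Unless it is called small or serves as an index, a \emph{category} is a presentable stable $\kk$-linear $\infty$-category. Functors between categories are $\kk$-linear and preserve colimits. The unit for the tensor product is $\Mod=\Mod_\kk$. We refer to \cite{Ef2,Ef3} for the following notions.

A functor is \emph{strongly continuous} if its right adjoint preserves colimits. A tensor product of strongly continuous functors is strongly continuous, and it is fully faithful if the factors are. A category $\C$ is \emph{dualizable} if it is a retract of a compactly generated one. Its dual is $\C^\vee=\Fun(\C,\Mod)$, and $\End(\C)=\C^\vee\otimes\C$. An \emph{exact sequence} $\C'\to\C\to\C''$ of dualizable categories consists of a strongly continuous fully faithful functor and the quotient by its image. Tensoring with a dualizable category preserves exact sequences.

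\begin{defi}
A dualizable category $\C$ is \emph{smooth} if $\id$ is a compact object of $\End(\C)$. It is \emph{proper} if the evaluation $\ev:\C^\vee\otimes\C\to\Mod$ is strongly continuous.
\end{defi}

For the category of modules over a dg category, these are the usual notions. A smooth and proper category is a dualizable object with respect to strongly continuous functors.

If a group $\Gamma$ acts on a dualizable category $\C$, then the colimit $\C_\Gamma$ is dualizable and agrees with the limit $\C^\Gamma$. The canonical functor $\iota:\C\to\C_\Gamma$ is left adjoint to the forgetful functor $\iota^R$. The latter is conservative and preserves colimits, and $\iota^R\iota\simeq\bigoplus_{g\in\Gamma}g$. The construction $\C\mapsto\C_\Gamma$ preserves exact sequences.

\begin{lem}\label{lem:criterion}
Let $G:\D\to\E$ be a functor of compactly generated categories, and let $\C\subset\D$ be a full subcategory with strongly continuous inclusion. Suppose that $\C$ is generated by objects $x=\colim(x_0\to x_1\to\cdots)$ such that each $x_j$ is compact in $\D$ and each map $Gx_j\to Gx_{j+1}$ factors through a compact object. Then $G|_\C$ is strongly continuous.
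\end{lem}

\begin{proof}
Let $r$ be the right adjoint of the inclusion, so that $rG^R$ is the right adjoint of $G|_\C$. Let $(V_\alpha)$ be a filtered diagram in $\E$. As $r$ preserves colimits, we have
\[
\Hom\bigl(x,\colim_\alpha rG^RV_\alpha\bigr)\simeq\Hom\bigl(x,\colim_\alpha G^RV_\alpha\bigr)\simeq\lim_j\colim_\alpha\Hom(Gx_j,V_\alpha).
\]
By assumption, we may replace the $Gx_j$ by compact objects without changing the last limit. It is therefore $\Hom(Gx,\colim V_\alpha)\simeq\Hom(x,rG^R\colim V_\alpha)$.
\end{proof}

\subsection{Localizing invariants}

A \emph{localizing invariant} is a functor from small idempotent complete stable $\kk$-linear $\infty$-categories to a cocomplete stable $\infty$-category which preserves exact sequences. It is \emph{finitary} if it preserves filtered colimits. Examples are nonconnective $K$-theory, homotopy $K$-theory, $K$-theory with finite coefficients, and Hochschild homology with its circle action.

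\begin{thm}[\cite{BGT,HSS,Ef2,Ef3}]\label{thm:motives}
Every finitary localizing invariant extends uniquely to dualizable categories and strongly continuous functors, in such a way that it still preserves exact sequences and filtered colimits. There is a universal such invariant $\Uloc$, through which every other one factors by a colimit preserving functor. It is symmetric monoidal, and $\Hom(\Uloc(\Mod),\Uloc(\C))\simeq K(\C)$.
\end{thm}

\begin{defi}
A dualizable category $\C$ with an action of $\Gamma$ \emph{satisfies Mayer--Vietoris} for $H$ if the assembly map $\colim_{B\Gamma}H(\C)\to H(\C_\Gamma)$ is an equivalence.
\end{defi}

We will use the following form of the Farrell--Jones theorem. It extends work of Bartels--L\"uck and Wegner to coefficients in stable $\infty$-categories.

\begin{thm}[{\cite[Theorem 1.7(2)]{BKW}}]\label{thm:FJ}
Let $\Gamma$ act properly, cocompactly and isometrically on a finite-dimensional $\mathrm{CAT}(0)$-space. For every small stable $\infty$-category $\D$ with a $\Gamma$-action, the map
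\[
\colim_{\Gamma/V}K\bigl(\colim_{BV}\D\bigr)\longrightarrow K\bigl(\colim_{B\Gamma}\D\bigr)
\]
is an equivalence. The first colimit runs over the orbits with virtually cyclic stabilizer.
\end{thm}

\begin{cor}\label{cor:FJ}
Suppose in addition that $\Gamma$ is torsion-free, and let $\Gamma$ act on a dualizable category $\C$. If $\C$ satisfies Mayer--Vietoris for $K$ with respect to every infinite cyclic subgroup, then it does so with respect to $\Gamma$.
\end{cor}

\begin{proof}
There is a functorial exact sequence $\C\to\Ind(\C^{\omega_1})\to\C''$ with $\C''$ compactly generated \cite{Ef2}. Hence Theorem \ref{thm:FJ} holds for the functor $\Gamma/V\mapsto K(\C_V)$. A virtually cyclic subgroup of $\Gamma$ is trivial or infinite cyclic. The hypothesis thus says that, on orbits with virtually cyclic stabilizer, this functor is left Kan extended from the free orbit. Its colimit is therefore $\colim_{B\Gamma}K(\C)$.
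\end{proof}

\section{Paracyclic sets and the circle at infinity}

\subsection{The paracyclic Waldhausen construction}

We regard $\RR$ as the universal cover of $\partial\Hy$, with deck transformation $\tau(x)=x+1$. A \emph{paracyclic set} is a nonempty $\tau$-invariant subset $P\subset\RR$. An \emph{arc} in $P$ is a pair $p=(a,b)\in P^2$ with $a\le b\le a+1$. It is \emph{degenerate} if $b=a$ or $b=a+1$; otherwise it determines an oriented geodesic in $\Hy$. The arcs form a poset $\Arc(P)$ under the product order, and we put $\Arc=\Arc(\RR)$. We write $p+\delta=(a+\delta,b+\delta)$, and we write $p\ll p'$ if both coordinates increase strictly.

Let $\Sw(P)$ be the category of diagrams $X:\Arc(P)\to\Mod$ which vanish on degenerate arcs and for which
\[
X(a',b)\amalg_{X(a,b)}X(a,b')\longrightarrow X(a',b')
\]
is an equivalence whenever $a\le a'\le b\le b'\le a+1$. Limits and colimits in $\Sw(P)$ are formed pointwise. The following properties are standard when $P/\ZZ$ is finite \cite{Lu,DK}. The first two follow for all $P$ by passing to the limit over finite subsets.
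\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $c\in P$, the functor $X\mapsto X_c=X(c,-)$ is an equivalence $\Sw(P)\simeq\Fun(P\cap(c,c+1),\Mod)$. For $c\le a\le b\le c+1$ we have $X(a,b)\simeq\cofib(X_c(a)\to X_c(b))$.
\item\label{S2} There is a natural equivalence $X(b,a+1)\simeq X(a,b)[1]$. In particular $X\circ\tau\simeq X[2]$.
\item\label{S3} ($2$-Segal property.) If a diagonal cuts the polygon $P/\ZZ$ into two, then $\Sw(P)$ is the fiber product of the categories of the two pieces over that of the diagonal.
\end{enumerate}

Put $\W=\Sw(\RR)$. It is generated by the compact objects $h_p$ which corepresent the evaluations $e_p:X\mapsto X(p)$. The object $h_p$ is contravariant in $p$ and vanishes for degenerate $p$. By \ref{S1}, the diagram $(h_{(c,b)})_c$ is $\kk$ on $[b,c+1)$ and zero elsewhere. For $c<a<b<c+1$, the diagram $(h_{(a,b)})_c$ is $\kk[-1]$ on $[a,b)$ and zero elsewhere. In particular, all values $h_q(p)$ are perfect modules.

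The restriction $\W\to\Sw(P)$ has a fully faithful left adjoint, given in the coordinates \ref{S1} by left Kan extension. Its image $\W_P$ is generated by the $h_p$ with $p\in\Arc(P)$.

\subsection{Continuous objects}

Let $\Mon$ be the monoid of nondecreasing maps $\rho:\RR\to\RR$ which commute with $\tau$, ordered pointwise. This monoidal poset acts on $\W$ from the right by $\rho^*X=X\circ\rho$. For invertible $f\in\Mon$ we write $fX=X\circ f^{-1}$, so that $fh_p=h_{fp}$.

Let $t_\delta(x)=x+\delta$, and let $\Mon_-$ consist of those $\rho$ with $\rho\le t_{-\delta}$ for some $\delta>0$. This poset is filtered and invariant under conjugation, and the translations $t_{-\delta}$ are cofinal in it. We put
\[
\m=\colim_{\rho\in\Mon_-}\rho^*\in\End(\W),\qquad\text{so that}\qquad\m X(p)=\colim_{\delta\searrow0}X(p-\delta)=\colim_{q\ll p}X(q).
\]
The map $\m\to\id$ makes $\m$ an idempotent comonad.

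\begin{defi}
An object $X\in\W$ is \emph{continuous} if $\m X\to X$ is an equivalence. We denote the full subcategory of continuous objects by $\T$.
\end{defi}

The inclusion $\T\subset\W$ has the colimit preserving right adjoint $\m$, so $\T$ is dualizable. The \emph{jump} of $X$ at $x\in\RR$ is
\[
j_xX=\colim_{\delta\searrow0}X(x-\delta,x)\simeq\cofib\Bigl(\colim_{b<x}X_c(b)\to X_c(x)\Bigr),\qquad c<x\le c+1.
\]
We have $j_{x+1}\simeq j_x[2]$. For nondegenerate $(a,b)$, the only nonzero jumps of $h_{(a,b)}$ in $(a,a+1]$ are
\begin{equation}\label{eq:jumps}
j_bh_{(a,b)}\simeq\kk,\qquad j_{a+1}h_{(a,b)}\simeq\kk[1].
\end{equation}

\begin{prop}\label{prop:exact}
The jumps define an exact sequence $\T\to\W\to\prod_{x\in[0,1)}\Mod$.
\end{prop}

\begin{proof}
By \ref{S1}, all jumps of $\m X$ vanish, and the cofiber of $\m X(a,b)\to X(a,b)$ is the cofiber of a map $j_aX\to j_bX$. Hence $\T$ is the common kernel of the $j_x$. For $c<x<c+1$, the right adjoint $s_x$ of $j_x$ sends $V$ to the object for which $(s_xV)_c$ is $V$ at $x$ and zero elsewhere. This object vanishes on arcs without an endpoint in $x+\ZZ$, so that $\prod_xs_xV_x\simeq\bigoplus_xs_xV_x$. The right adjoint of $(j_x)_x$ therefore preserves colimits. It is fully faithful because $j_xs_x\simeq\id$ and $j_xs_y\simeq0$ for $x-y\notin\ZZ$.
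\end{proof}

\subsection{Hyperbolic elements}\label{sec:zigzag}

A hyperbolic element of $\PSL_2(\RR)$ has a unique lift $f\in\Mon$ with fixed points. Choose fixed points $x_-<x_+<x_-+1$ such that $f(x)>x$ on $(x_-,x_+)$ and $f(x)<x$ on $(x_+,x_-+1)$. We call $\ell=(x_+,x_-+1)$ the \emph{axis} of $f$. Pick $a_0$ in the first interval and $b_0$ in the second, and put $a_j=f^ja_0$ and $b_j=f^jb_0$. The arcs $p_j=(a_j,b_j)$ and $q_j=(a_{j+1},b_j)$ form an $f$-invariant zigzag
\[
Z=(\cdots\leftarrow p_j\to q_j\leftarrow p_{j+1}\to\cdots)
\]
of arcs below $\ell$. Let $P_0$ be the paracyclic set generated by the $a_j$ and $b_j$.

\begin{lem}\label{lem:zigzag}
\begin{enumerate}
\item The restriction $\Sw(P_0)\to\Fun(Z,\Mod)$ is an equivalence.
\item For $X\in\T$, the map $\colim_ZX\to X(\ell)$ is an equivalence.
\item The object $N=\colim_{p\in Z^{\mathrm{op}}}h_p$ is continuous. Its value on an arc is a shift of $\kk$ if exactly one endpoint lies in $(x_-,x_+]+\ZZ$, and is zero otherwise.
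\end{enumerate}
\end{lem}

\begin{proof}
(1) Each arrow of $Z$ consists of two sides of a triangle, and restriction to this arrow identifies the category of the triangle with $\Fun(\Delta^1,\Mod)$. These triangles triangulate the polygons with vertices $a_j,b_j$, $|j|\le r$. Apply \ref{S3} and let $r\to\infty$.

(2) Use \ref{S1} with $c=x_-$. The first coordinate gives a functor $Z\to(x_-,x_+)$, and the second gives a functor $Z\to(x_+,x_-+1)$. Both are cofinal, because the preimage of every interval $[y,x_+)$, respectively $[y,x_-+1)$, is a half-infinite zigzag. It follows that $\colim_ZX\simeq\m X(\ell)$.

(3) Again let $c=x_-$. Then $N_c(y)[1]$ is the cofiber of
\[
\bigoplus\kk\,q_j\longrightarrow\bigoplus\kk\,p_j,\qquad q_j\mapsto p_j-p_{j+1},
\]
where the sums run over those arcs $(a,b)$ of $Z$ with $a\le y<b$, and missing terms are read as zero. For $y\le x_+$ this is the cellular chain complex of a ray or a line, which grows with $y$. For $y>x_+$ both sums run over the same set $\{j\le j_1\}$, and the map is an equivalence. Thus $N_c$ is constant with value $\kk[-1]$ on $(x_-,x_+]$ and zero elsewhere. This diagram has no jumps, and its values follow from \ref{S1} and \ref{S2}.
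\end{proof}

\section{Topological Fukaya categories}

From now on, $\Gamma\subset\PSL_2(\RR)^n$ is a torsion-free cocompact lattice and $M=\Gamma\backslash\Hy^n\simeq B\Gamma$. Every $g\in\Gamma$ has lifts $\tilde g\in\Mon^n$. Conjugation by $\tilde g$ does not depend on the lift, so $\Gamma$ acts on $\Mon^n$. For a dualizable category $A$, the category $\W^{\otimes n}\otimes A$ is a module over $\Mon^n$.

\begin{defi}\label{def:coeff}
A \emph{coefficient system} on $M$ with fiber $A$ is an action of $\Gamma$ on the pair $(\Mon^n,\W^{\otimes n}\otimes A)$, consisting of a monoidal poset and a module over it, such that
\begin{enumerate}
\item the action on $\Mon^n$ is conjugation,
\item every $g\in\Gamma$ acts on $\W^{\otimes n}\otimes A$ by a functor equivalent to $\tilde g\otimes\varphi_g$, for some lift $\tilde g$ and some autoequivalence $\varphi_g$ of $A$.
\end{enumerate}
The action preserves $\T^{\otimes n}\otimes A$. The \emph{topological Fukaya category} of $M$ with these coefficients is $\F(M;A)=(\T^{\otimes n}\otimes A)_\Gamma$.
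\end{defi}

We call $\varphi_g$ the monodromy along $g$. A change of lift changes it by an even shift. Condition (1) says in particular that the functor $\Mon^n\to\End(\W^{\otimes n}\otimes A)$, $\rho\mapsto\rho^*\otimes\id_A$, is $\Gamma$-equivariant and respects the units.

To produce coefficient systems we use the matrix factorization model of \cite{DK} and \cite[\S3]{Dy}, with real indices. Let $k$ be a commutative ring. To an arc $(a,b)$ we assign the sequence $s_{2i}=a+i$, $s_{2i+1}=b+i$. A morphism of degree $d$ between arcs with sequences $s$ and $s'$ is a $2$-periodic family $(f_i)_{i\in\ZZ}$ in $k$ such that $f_i=0$ unless $s_i\le s'_{i+d}$. Composition is given by $(f'f)_i=f'_{i+d}f_i$. The differential is the graded commutator with the constant family $1$ of degree one.

The constant families $1$ of degree zero define a functor from $\Arc$ to this dg category. Restriction along it identifies covariant modules with $\W$. This holds over every finite set of endpoints by loc.\ cit., and hence in the limit. The monoidal poset $\Mon$ acts strictly on the dg category, leaving the families $(f_i)$ unchanged. The constant family $1$ of degree $-2$ is a closed natural isomorphism $p\to\tau p$ which commutes with this action.

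\subsection{$\ZZ/2$-graded}\label{sec:Z2}

Let $\kk=k[u^{\pm1}]$. After collapsing the grading of the above dg category to $\ZZ/2$, we may identify $p$ with $\tau p$, and $\tau$ then acts as the identity. So the group of orientation preserving homeomorphisms of the circle acts on the pair $(\Mon,\W)$. It follows that \emph{every dualizable $\kk$-linear category $A$ with an action of $\Gamma$ is a coefficient system}. For $A=\Mod$ with the trivial action we write $\F(M)$.

\begin{rem}\label{rem:marked}
Let $\Gamma_0$ be a torsion-free lattice in $\PSL_2(\RR)$ with cusps, and let $P$ be its set of parabolic points. Applying \ref{S3} to an invariant ideal triangulation shows that $\Sw(P)_{\Gamma_0}$ is the category of modules over the state sum $F(S,D)$ of \cite{DK} for the punctured surface. This is the motivation for Definition \ref{def:coeff}, and it is not used below.
\end{rem}

\begin{rem}\label{rem:mcg}
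For a closed surface $\Sigma$, the category $\F(\Sigma)$ depends only on the topological action of $\Gamma$ on the circle, and hence not on the hyperbolic metric. By Nielsen's theorem this action extends to the group of orientation preserving automorphisms of $\Gamma$. Therefore the mapping class group acts on $\F(\Sigma)$.
\end{rem}

\subsection{$\ZZ$-graded}

Let $\kk=k$ and $n=1$, and write $\Gamma=\langle g_i,g_i'\mid\prod_i[g_i,g_i']\rangle$. Any choice of lifts satisfies $\prod_i[\tilde g_i,\tilde g_i']=\tau^e$, where $e=\pm\chi(\Sigma)$. By the above, $\tau^e$ acts on $\W$ as the shift $[-2e]$, compatibly with $\Mon$. The surface is obtained from a wedge of circles by attaching one $2$-cell. Hence autoequivalences $\alpha_i,\alpha_i'$ of $A$, together with an equivalence
\[
\prod_i[\alpha_i,\alpha_i']\simeq[2e],
\]
define a coefficient system. Thus $\ZZ$-graded Fukaya categories can exist on a surface which has no framing.

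\begin{exa}\label{exa:abelian}
Let $C$ be an elliptic curve over a field, with origin $o$. Let $T$ be the tensor product with $\mathcal O(o)$ and let $S$ be the Fourier transform. Then $S^4\simeq[-2]\simeq(TS)^6$ by \cite{Mu}. Let these functors act on the first factor of $D(C\times C)$. In the abelianization of the group of autoequivalences, the class of $[2]$ is then $12$ times the class of $T$.

The two axes, the diagonal and the antidiagonal of $C\times C$ lie in one orbit of $\mathrm{GL}_2(\ZZ)$. The sum of the two diagonals is linearly equivalent to twice the sum of the axes. Hence twice the class of $T$ vanishes, and $[2]$ is a product of some number $h$ of commutators. Letting these act diagonally, we obtain a coefficient system with fiber $D(C\times C)^{\otimes|e|}$ on every closed hyperbolic surface of genus at least $h$.
\end{exa}

\subsection{Closed geodesics}

Let $n=1$ and take constant $\ZZ/2$-graded coefficients. For a primitive element $g\in\Gamma$, we use the notation of Section \ref{sec:zigzag} for its lift $f$. In $\W_\Gamma$ we have $\iota h_{p_1}\simeq\iota h_{p_0}$. The inequalities $p_0\le q_0\ge p_1$ therefore give two maps $\iota h_{q_0}\to\iota h_{p_0}$. Let $L_g$ be the cofiber of their difference. It is an analog of the band objects of \cite{HKK}.

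The object $L_g$ is compact in $\W_\Gamma$, and
\begin{equation}\label{eq:lifts}
\iota^RL_g\simeq\bigoplus_{\gamma\in\Gamma/\langle g\rangle}\gamma N.
\end{equation}
By Lemma \ref{lem:zigzag}(3), it lies in $\F(\Sigma)$, and it is compact there as well. For $X\in\F(\Sigma)$, the module $\Hom(L_g,X)[1]$ is the cofiber of the difference map $X(p_0)\to X(q_0)$. This cofiber is the module of $\langle g\rangle$-coinvariants of $\colim_ZX$. By Lemma \ref{lem:zigzag}(2), we obtain
\begin{equation}\label{eq:homL}
\Hom(L_g,X)[1]\simeq\cofib\bigl(1-g:X(\ell)\to X(\ell)\bigr).
\end{equation}

\begin{thm}\label{thm:curves}
The objects $L_g$ generate $\F(\Sigma)$. If $g$ and $g'$ determine distinct unoriented closed geodesics, then $\Hom(L_g,L_{g'})$ is a sum of shifts of $\kk$, indexed by the crossings of the two geodesics.
\end{thm}

\begin{proof}
Let $X\ne0$. Choose a necessarily nondegenerate arc $p=(a,b)$ and a nonzero class in $\pi_*X(p)$. By continuity, this class lifts to $X(p-\delta)$ for small $\delta>0$. The pairs of fixed points of hyperbolic elements of $\Gamma$ are dense in $\partial\Hy\times\partial\Hy$. So there is a primitive $g$ whose axis satisfies $p-\delta\ll\ell\ll p$. The map $\lambda:\pi_*X(\ell)\to\pi_*X(p)$ is then nonzero.

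We claim that $\lambda(g^jw)=0$ for every $w$ and all but finitely many $j$. The class $w$ lifts to $X(\ell-\varepsilon)$ for small $\varepsilon>0$, so $g^jw$ lifts to $X(x',y')$, where $(x',y')=f^j(\ell-\varepsilon)$. As $j\to+\infty$, we have $y'\to x_+<a$, so that eventually
\[
(x',y')\le(y',y')\le p.
\]
As $j\to-\infty$, we have $x'+1\to x_-+1<b$, so that eventually
\[
(x',y')\le(x',x'+1)\le p.
\]
Since $X$ vanishes on degenerate arcs, the claim follows.

Thus $w\mapsto\sum_j\lambda(g^{-j}w)z^j$ is a nonzero map $\pi_*X(\ell)\to\pi_*X(p)[z^{\pm1}]$ which carries the action of $g$ to multiplication by $z$. No nonzero Laurent polynomial is divisible by all powers of $1-z$. Hence $1-g$ is not surjective on $\pi_*X(\ell)$, and $\Hom(L_g,X)\ne0$ by \eqref{eq:homL}. This proves generation.

For the second statement, insert \eqref{eq:lifts} for $g'$ into \eqref{eq:homL}. Distinct axes of elements of $\Gamma$ have no common endpoint. By Lemma \ref{lem:zigzag}(3), a coset $\gamma\langle g'\rangle$ contributes a shift of $\kk$ if the corresponding axis crosses $\ell$, and contributes zero otherwise. The group $\langle g\rangle$ permutes the contributing cosets freely, and its orbits are the crossings in $\Sigma$.
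\end{proof}

\section{Smoothness and properness}

We fix a coefficient system with fiber $A$ and abbreviate
\[
\mathfrak W=\W^{\otimes n}\otimes A,\qquad\mathfrak T=\T^{\otimes n}\otimes A,\qquad\F=\mathfrak T_\Gamma.
\]

\subsection{Properness}

\begin{lem}\label{lem:shrink}
Let $q$ be an arc and let $\delta>\delta'>0$. There is a compact set $\Theta\subset\PSL_2(\RR)$ such that, for every lift $\tilde g$ of an element $g\notin\Theta$ and every arc $p$, the map
\[
h_{\tilde g(q+\delta)}(p-\delta)\longrightarrow h_{\tilde g(q+\delta')}(p-\delta')
\]
is null.
\end{lem}

\begin{proof}
We may assume that $q$ is nondegenerate. Put $\eta=\delta-\delta'$, and call an arc $r=(x,y)$ \emph{short} if $y\le x+\eta$ or $x+1\le y+\eta$. In that case one of the degenerate arcs $(y,y)$ and $(x,x+1)$ lies between $r$ and $r+\eta$. So the map $t_{-\eta}^*h_r\simeq h_{r+\eta}\to h_r$ is null. Evaluating at $p-\delta'$ shows that $h_r(p-\delta)\to h_r(p-\delta')$ is null.

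Choose $\delta_1,\delta_2\in[\delta',\delta]$ such that the four endpoints of $q+\delta_1$ and $q+\delta_2$ are distinct modulo $\ZZ$. For $r=\tilde g(q+\delta_i)$, the map in the lemma factors through $h_r(p-\delta)\to h_r(p-\delta')$. It therefore suffices to show that the set of $g$ for which neither of these two arcs is short is relatively compact. A sequence which leaves every compact subset of $\PSL_2(\RR)$ has a subsequence converging to a constant map on the complement of one point of the circle. One of the arcs $q+\delta_i$ has no endpoint at this point, and its images eventually become short.
\end{proof}

\begin{thm}\label{thm:proper}
If $A$ is proper, then $\F$ is proper.
\end{thm}

\begin{proof}
Fix a lift $\tilde g$ of each $g\in\Gamma$ as in Definition \ref{def:coeff}. We first show that the functor
\[
G:(\T^\vee)^{\otimes n}\otimes\T^{\otimes n}\longrightarrow\prod_{g\in\Gamma}\Mod,\qquad\phi\boxtimes X\mapsto\bigl(\phi(\tilde gX)\bigr)_g,
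\]
is strongly continuous. The functor $\phi\mapsto\phi\circ\m$ is a strongly continuous embedding $\T^\vee\subset\W^\vee$. The category $\T^\vee$ is generated by the objects $e_p\circ\m=\colim_\delta e_{p-\delta}$, and $\T$ is generated by the objects $\m h_q=\colim_\delta h_{q+\delta}$. Hence the source of $G$ is generated by the colimits, along a sequence $\delta\searrow0$, of the objects
\[
x_\delta=e_{p_1-\delta}\boxtimes\dots\boxtimes e_{p_n-\delta}\boxtimes h_{q_1+\delta}\boxtimes\dots\boxtimes h_{q_n+\delta}.
\]
Here the $p_i$ and $q_i$ are arbitrary arcs, and $x_\delta$ is compact in $(\W^\vee)^{\otimes n}\otimes\W^{\otimes n}$. The formula for $G$ extends to this category, and the $g$-component of $Gx_\delta$ is the perfect module
\[
\bigotimes_{i=1}^nh_{\tilde g_i(q_i+\delta)}(p_i-\delta).
\]
By Lemma \ref{lem:shrink}, the $g$-component of $Gx_\delta\to Gx_{\delta'}$ is null unless $g$ lies in a compact set $\Theta_1\times\dots\times\Theta_n$. As $\Gamma$ is discrete, this leaves finitely many $g$. So the map factors through a compact object, and Lemma \ref{lem:criterion} applies.

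Now let $\iota':\mathfrak T^\vee\to\F^\vee$ be precomposition with $\iota^R$. Its right adjoint is precomposition with $\iota$. The functor $\iota'\otimes\iota$ is strongly continuous and its image generates, so its right adjoint is conservative and preserves colimits. It therefore suffices to show that $\ev\circ(\iota'\otimes\iota)$ is strongly continuous. This functor sends $\phi\boxtimes X$ to $\bigoplus_g\phi(gX)$. It is thus the composite of $G\otimes\id_{A^\vee\otimes A}$ with the functor $\prod_\Gamma(A^\vee\otimes A)\to\Mod$ whose restriction to the $g$-th factor is $\ev_A\circ(\id\otimes\varphi_g)$. Both are strongly continuous.
\end{proof}

\subsection{A resolution of the diagonal}

For $z\in\Hy$, let $\rho_z\in\Mon_-$ be the lift of the half-turn about $z$ which satisfies $x-1<\rho_z(x)<x$. Thus $\rho_z(x)$ is the second endpoint of the geodesic from $x$ through $z$. We have $\rho_{gz}=\tilde g\rho_z\tilde g^{-1}$. For a nonempty bounded open set $U\subset\Hy^n$ we put
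\[
\rho_U=(\rho_U^1,\dots,\rho_U^n)\in\Mon_-^n,\qquad\rho^i_U=\inf_{z\in U}\rho_{z_i}.
\]

Fix a triangulation of $M$ and lift it to $\Hy^n$. Let $I$ be the set of those open metric balls in $\Hy^n$ which lie in the open star of some vertex. We order $I$ by reverse inclusion. Then $U\mapsto\rho_U$ is a $\Gamma$-equivariant map of posets $I\to\Mon_-^n$.

\begin{prop}\label{prop:resolution}
The canonical map $\colim_{U\in I}\rho_U^*\to\m^{\otimes n}$ is an equivalence in $\End(\W^{\otimes n})$.
\end{prop}

\begin{proof}
It suffices to show, for all $X_i\in\W$ and all arcs $p_i=(a_i,b_i)$, that the map
\begin{equation}\label{eq:test}
\colim_{U\in I}\ \bigotimes_iX_i(\rho^i_Up_i)\longrightarrow\bigotimes_i\m X_i(p_i)
\end{equation}
is an equivalence.

For $a-1<a'<a$, let $\Omega(a',a)\subset\Hy$ be the open half-plane bounded by the geodesic from $a'$ to $a$ and adjacent to the boundary interval $(a',a)$. Put $\Omega(a',a)=\Hy$ for $a'\le a-1$, and $\Omega(a',a)=\emptyset$ for $a'\ge a$. Then $\rho_z(a)\ge a'$ holds exactly when $z$ lies in the closure of $\Omega(a',a)$. So, for arcs $q_i=(a_i',b_i')$, we have $q_i\le\rho_U^ip_i$ for all $i$ if and only if $U$ is contained in the open convex set
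\[
\Omega_q=\prod_i\bigl(\Omega(a_i',a_i)\cap\Omega(b_i',b_i)\bigr).
\]
The members of $I$ contained in $\Omega_q$ are contractible, and those containing a given point of $\Omega_q$ form a neighborhood basis of that point. By \cite[A.3.1]{HA}, the nerve of this subposet of $I$ is weakly equivalent to $\Omega_q$. It is therefore empty or weakly contractible.

Two open half-planes meet if and only if their open boundary intervals meet on the circle. For an arc $p=(a,b)$, it follows that $\Omega(a',a)\cap\Omega(b',b)$ is nonempty if and only if
\[
a'<a,\qquad b'<b,\qquad\text{and}\qquad(b'<a\ \text{ or }\ a'<b-1).
\]
In other words, $(a',b')$ must belong to the poset
\[
\Pi_p=\{q\in\Arc\mid q\ll(a,a)\}\cup\{q\in\Arc\mid q\ll(b-1,b)\}.
\]
By \cite[4.1.3.1]{HTT}, the functor $I\to\prod_i\Pi_{p_i}$, $U\mapsto(\rho_U^ip_i)_i$, is cofinal. The left-hand side of \eqref{eq:test} is thus $\bigotimes_i\colim_{\Pi_{p_i}}X_i$.

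The two sets which make up $\Pi_p$ are downward closed, and their intersection is $\{q\mid q\ll(b-1,a)\}$. Hence
\[
\colim_{\Pi_p}X\simeq\m X(a,a)\amalg_{\m X(b-1,a)}\m X(b-1,b).
\]
The map from this pushout to $\m X(a,b)$ is an equivalence, because $\m X$ is an object of $\W$.
\end{proof}

The functors $\rho_U^*$ need not be compact, and $I$ is infinite modulo $\Gamma$. We remedy both defects by a finite approximation. Call $\kappa\in\Mon$ a \emph{step map} if it is right continuous and takes finitely many values on $[0,1]$. Step maps are stable under finite maxima and under conjugation by invertible elements of $\Mon$.

\begin{lem}\label{lem:step}
If $\kappa$ is a step map, then $\kappa^*$ is a compact object of $\End(\W)$.
\end{lem}

\begin{proof}
Let $Q$ be the image of $\kappa$, so that $Q/\ZZ$ is finite. Let $\pi:\RR\to Q$ be the map induced by $\kappa$. Then $\kappa^*=\pi^*\circ\res$, where $\res:\W\to\Sw(Q)$ is the restriction. By right continuity, $\pi$ has the left adjoint $\lambda(q)=\min\pi^{-1}(q)$, so that $\pi^*$ is left adjoint to $\lambda^*$. With $\res^L$ denoting the left adjoint of $\res$, we obtain
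\[
\Hom(\kappa^*,\Psi)\simeq\Hom\bigl(\id_{\Sw(Q)},\lambda^*\circ\Psi\circ\res^L\bigr).
\]
By \ref{S1}, the category $\Sw(Q)$ consists of the representations of a quiver of type $A$, and so it is smooth. Hence the right-hand side preserves filtered colimits in $\Psi$.
\end{proof}

\begin{thm}\label{thm:smooth}
If $A$ is smooth, then $\F$ is smooth.
\end{thm}

\begin{proof}
Let $J$ be the poset of simplices of the triangulation of $\Hy^n$, ordered by inclusion. For $U\in I$, the vertices whose open stars contain $U$ span a simplex $\sigma(U)$. This defines an equivariant map of posets $\sigma:I\to J$.

Let $v$ be a vertex. Its star is relatively compact, so there is an integer $r>0$ such that $\rho_{z_i}\le t_{-2/r}$ for all $i$ and all $z$ in the star. The step map $x\mapsto(\lfloor rx\rfloor-1)/r$ lies between $t_{-2/r}$ and $t_{-1/r}$. As $\Gamma$ acts freely on the vertices, we can therefore choose, equivariantly in $v$, tuples of step maps $\kappa_v\in\Mon_-^n$ with $\kappa_v\ge(\rho_{z_i})_i$ for all $z$ in the star of $v$. For a simplex $\sigma$, put $\kappa_\sigma=\max_{v\in\sigma}\kappa_v$. Then $\kappa:J\to\Mon_-^n$ is an equivariant map of posets, and $\rho_U\le\kappa_{\sigma(U)}$.

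By condition (1) of Definition \ref{def:coeff}, we obtain morphisms
\begin{equation}\label{eq:retract}
\colim_{U\in I}\rho_U^*\otimes\id_A\longrightarrow\colim_{\sigma\in J}\kappa_\sigma^*\otimes\id_A\longrightarrow\m^{\otimes n}\otimes\id_A
\end{equation}
in $\End(\mathfrak W)^\Gamma$. Their composite is an equivalence by Proposition \ref{prop:resolution}. By Lemma \ref{lem:step} and the smoothness of $A$, each $\kappa_\sigma^*\otimes\id_A$ is compact in $\End(\mathfrak W)$. The group $\Gamma$ acts freely on $J$, and the quotient is the finite poset of simplices of $M$. So the middle term of \eqref{eq:retract} corepresents the finite limit
\[
\Psi\mapsto\lim_{\sigma\in(J/\Gamma)^{\mathrm{op}}}\Hom(\kappa_\sigma^*\otimes\id_A,\Psi),
\]
and it is compact. Its retract $\m^{\otimes n}\otimes\id_A$ is therefore compact in $\End(\mathfrak W)^\Gamma$.

Composition with the inclusion $\mathfrak T\subset\mathfrak W$ and with its right adjoint embeds $\End(\mathfrak T)^\Gamma$ into $\End(\mathfrak W)^\Gamma$. This embedding is fully faithful, preserves colimits, and sends the identity to $\m^{\otimes n}\otimes\id_A$. Hence the identity is compact in $\End(\mathfrak T)^\Gamma$.

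Finally, $\End(\F)\simeq\Fun(\mathfrak T,\F)^\Gamma$. For $\Psi\in\End(\F)$, this gives
\[
\Hom_{\End(\F)}(\id,\Psi)\simeq\Hom_{\End(\mathfrak T)^\Gamma}(\id,\iota^R\Psi\iota).
\]
Since $\iota^R$ preserves colimits, the right-hand side preserves filtered colimits in $\Psi$.
\end{proof}

\section{Localization and Mayer--Vietoris}

\subsection{A Mayer--Vietoris theorem}

\begin{thm}\label{thm:MV}
If $A$ is smooth and proper, then the $\Gamma$-category $\mathfrak T=\T^{\otimes n}\otimes A$ satisfies Mayer--Vietoris for every finitary localizing invariant.
\end{thm}

\begin{proof}
We use the two lemmas of Section \ref{sec:lemmas}. We first show that $B\otimes\mathfrak T$ satisfies Mayer--Vietoris for $K$, for every dualizable category $B$ with trivial action.

Let $1\ne g\in\Gamma$. Since $\Gamma$ is cocompact, $g$ is a semisimple isometry \cite[II.6.10]{BH}, and so none of its components is parabolic. If no component were hyperbolic, $g$ would lie in a compact subgroup and have finite order. So some component $g_i$ is hyperbolic. Write $B\otimes\mathfrak T=\T\otimes B'$ by splitting off the $i$-th factor. By Definition \ref{def:coeff} and \ref{S2}, the element $g$ acts as $f\otimes\psi$, where $f$ is the lift of $g_i$ with fixed points and $\psi$ is an autoequivalence of $B'$. An action of $\langle g\rangle\cong\ZZ$ is determined by its generator, so Lemma \ref{lem:cyclic} gives Mayer--Vietoris for $\langle g\rangle$. Corollary \ref{cor:FJ} then gives it for $\Gamma$.

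By Theorem \ref{thm:motives}, it remains to treat the universal invariant. Let $Q$ be the cofiber of
\[
\colim_M\Uloc(\mathfrak T)\longrightarrow\Uloc(\F).
\]
Let $B$ be smooth and proper. Then $\Uloc(B)$ is dualizable with dual $\Uloc(B^\vee)$, so that $\Hom(\Uloc(B),\Uloc(-))\simeq K(B^\vee\otimes-)$. Since $M$ is a finite complex, $\Hom(\Uloc(B),Q)$ is the cofiber of the $K$-theory assembly map for $B^\vee\otimes\mathfrak T$. It vanishes by the first part of the proof.

This applies to $B=A$. By Theorems \ref{thm:proper} and \ref{thm:smooth}, it also applies to $B=\F$. Lemma \ref{lem:fiber} gives $\Uloc(\mathfrak T)\simeq\Uloc(A)[-n]$, so $Q$ lies in the thick subcategory generated by $\Uloc(A)$ and $\Uloc(\F)$. Hence $\Hom(Q,Q)=0$, and $Q=0$.
\end{proof}

\subsection{Lemmas}\label{sec:lemmas}

Let $H$ be a finitary localizing invariant. The first lemma is a variant of Efimov's computation for sheaves on the line \cite{Ef2}.

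\begin{lem}\label{lem:fiber}
For a dualizable category $B$, there is an equivalence $H(\T\otimes B)\simeq H(B)[-1]$ which is natural in $B$. Every invertible $f\in\Mon$ acts on $H(\T\otimes B)$ by a map homotopic to the identity.
\end{lem}

\begin{proof}
By Proposition \ref{prop:exact}, the object $Y=H(\T\otimes B)[1]$ is the cofiber of
\[
H(\W\otimes B)\longrightarrow\bigoplus_{x\in\RR/\ZZ}H(B).
\]
For $x\in\RR$, let $\epsilon_x:H(B)\to Y$ be the map induced by $s_x$.

Fix $c\in\RR$. By \ref{S1}, the category $\W$ is the filtered colimit of its subcategories generated by finitely many of the $h_{(c,x)}$, $x\in(c,c+1)$. These objects form exceptional collections, so they induce an equivalence $\bigoplus_{x\in(c,c+1)}H(B)\simeq H(\W\otimes B)$. By \eqref{eq:jumps}, the jumps at the points of $(c,c+1)$ give an inverse. Hence $\epsilon_c$ is an equivalence, and this holds for every $c$.

We have $\epsilon_{x+1}\simeq\epsilon_x$, since an even shift acts as the identity on $H(B)$. Applying \eqref{eq:jumps} to $h_{(a,b)}$ gives $\epsilon_b-\epsilon_{a+1}\simeq0$. So all the $\epsilon_x$ are homotopic. As $f\circ s_x\simeq s_{f(x)}$, the second claim follows.
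\end{proof}

\begin{lem}\label{lem:cyclic}
Let $f$ be the lift with fixed points of a hyperbolic element, and let $\psi$ be an autoequivalence of a dualizable category $B$. Then $\T\otimes B$, with the action of $\ZZ$ generated by $f\otimes\psi$, satisfies Mayer--Vietoris for $H$.
\end{lem}

\begin{proof}
Call a dualizable $\ZZ$-category $\C$ \emph{good} if $\C\otimes B$ satisfies Mayer--Vietoris. If two terms of an equivariant exact sequence are good, then so is the third. Call $\C$ \emph{induced} if it is a product of subcategories which are permuted freely by $\ZZ$. An induced category is good. Indeed, both sides of the assembly map are then $H(\C_0\otimes B)$, where $\C_0$ is the product over a set of orbit representatives.

We use the notation of Section \ref{sec:zigzag}. Let $P\subset\RR$ be the complement of the fixed points of $f$. We have equivariant strongly continuous inclusions
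\[
\W_{P_0}\subset\W_P\supset\T.
\]
The second one holds because $\m h_q=\colim_\delta h_{q+\delta}$, where $\delta$ may be restricted to values with $q+\delta\in\Arc(P)$.

\emph{The category $\W_{P_0}$ is good.} By Lemma \ref{lem:zigzag}(1), it is equivalent to $\Fun(Z,\Mod)$. The diagrams supported on the sinks $q_j$ form a subcategory $\prod_\ZZ\Mod$. The quotient by it is the category $\prod_\ZZ\Mod$ of diagrams on the sources $p_j$. Both are induced.

\emph{The quotient $\W_P/\W_{P_0}$ is induced.} It is the category of those $X\in\Sw(P)$ which vanish on $\Arc(P_0)$. Every point of $P\setminus P_0$ lies in a gap between two consecutive points of $P_0$. By \ref{S1} with $c=a_0$, the quotient is the product, over the gaps $O$ modulo $\tau$, of the categories $\Fun(O,\Mod)$. The factor for $O$ consists of the objects which vanish on all arcs without an endpoint in $O+\ZZ$. Hence $f$ permutes the factors as it permutes the gaps, that is, freely.

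\emph{The quotient $\W_P/\T$ is induced.} By Proposition \ref{prop:exact} and \eqref{eq:jumps}, it is $\prod_{x\in P/\ZZ}\Mod$. The map $f$ permutes the factors as it permutes $P/\ZZ$, and this action is free.

The first two statements show that $\W_P$ is good. The third then shows that $\T$ is good.
\end{proof}

\section{Main result and examples}

We can now state Theorem \ref{thm:A} in its precise form.

\begin{thm}\label{thm:main}
Let $\Gamma\subset\PSL_2(\RR)^n$ be a torsion-free cocompact lattice, and fix a coefficient system on $M=\Gamma\backslash\Hy^n$ with smooth and proper fiber $A$. Then $\F(M;A)$ is smooth and proper. For every finitary localizing invariant $H$, the assembly map is an equivalence
\[
\colim_ME\overset{\simeq}{\longrightarrow}H(\F(M;A)),\qquad E=H(\T^{\otimes n}\otimes A).
\]
The local system $E$ has fiber $H(A)[-n]$, and its monodromy along $g$ is homotopic to $H(\varphi_g)[-n]$. In particular, if $H$ takes values in spectra, there is a spectral sequence
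\[
E^2_{s,t}=H_s\bigl(M;\pi_{t+n}H(A)\bigr)\Longrightarrow\pi_{s+t}H(\F(M;A)).
\]
\end{thm}

\begin{proof}
Combine Theorems \ref{thm:proper}, \ref{thm:smooth} and \ref{thm:MV}. For the description of $E$, apply Lemma \ref{lem:fiber} to each of the $n$ factors. The spectral sequence is that of the skeletal filtration of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}]
Let $F(\Sigma)$ be the subcategory of compact objects of $\F(\Sigma)$. Theorem \ref{thm:B} follows from Theorems \ref{thm:curves} and \ref{thm:main}.

The Hochschild homology of $\kk=k[u^{\pm1}]$ relative to itself is $k$ in even degrees and zero in odd degrees. The only possible differential in the spectral sequence is $d_2$, and it vanishes for reasons of parity. This gives the formulas for $\HH$. Periodic cyclic homology is not finitary, but it is obtained from Hochschild homology by the Tate construction. This construction is exact, so it commutes with the finite colimit over $\Sigma$. The same argument now applies, with $\HP_0(\kk)=k((t))$.
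\end{proof}

\begin{exa}
We conclude with some instances of Theorem \ref{thm:main}.
\begin{enumerate}
\item Let $k$ be a field and $\kk=k[u^{\pm1}]$. For every $i\in\ZZ$, the group $K_i(F(\Sigma))$ has a filtration with graded pieces
\[
\operatorname{coker}\bigl(d_2:K_i(\kk)\to K_{i+1}(\kk)\bigr),\qquad H_1(\Sigma;K_i(\kk)),\qquad\ker\bigl(d_2:K_{i-1}(\kk)\to K_i(\kk)\bigr).
\]
For $i=0$ the middle term is $H_1(\Sigma;\ZZ)$, which also occurs in Abouzaid's computation \cite{Ab}.
\item Let $M$ be a compact quaternionic Shimura variety of complex dimension $n$, at a torsion-free level, and let $k$ be a field. Then $\F(M)$ is smooth and proper. Its Hochschild homology has Euler characteristic $(-1)^n\chi(M)$.
\item Consider an oriented bundle over a closed hyperbolic surface $\Sigma$ whose fiber is another closed hyperbolic surface $\Sigma'$. By Remark \ref{rem:mcg}, its monodromy makes $\F(\Sigma')$ a coefficient system on $\Sigma$. We obtain a smooth and proper category $\F(\Sigma;\F(\Sigma'))$ attached to the total space. Its invariants are computed by applying Theorem \ref{thm:main} twice.
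\item Example \ref{exa:abelian} yields smooth and proper $\ZZ$-graded categories attached to closed surfaces of large genus. Their invariants are the twisted homology groups of the surface with coefficients in the invariants of an abelian variety.
\end{enumerate}
\end{exa}

\end{document}
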